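# The flux plateau of TASEP with site disorder: square-root width and a corner at the edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** For TASEP with i.i.d. rates $\alpha(x)$ of essential infimum $r>0$, Sly proved that the flux has a plateau of width at least $v/2$, where $v=\mathbb E[1-r/\alpha(0)]$. We show that the width is $\sqrt v$ up to logarithmic factors, uniformly over all laws, and is asymptotic to $\sqrt v$ for weak disorder. We prove that the flux always has a corner at the edge of the plateau. We also prove a conjecture of Bahadoran and Bodineau, and obtain their dilute limit without a tail assumption and with a rate.

## 1. Results

In TASEP with site disorder, a particle at $x\in\mathbb Z$ jumps to $x+1$ at rate $\alpha(x)$ if that site is vacant. The rates are i.i.d. and nonconstant, with essential infimum $r>0$. The flux $f(\rho)$ is deterministic, concave and symmetric about $1/2$ [Se], and its maximum is $r/4$ [BB, Proposition 2.1]. Write
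$$\{f=r/4\}=[\rho_c,1-\rho_c],\qquad w=1-2\rho_c,$$
$$V_x=1-\frac r{\alpha(x)},\qquad v=\mathbb EV_0,\qquad \Lambda=\log(e/v).$$

**Previous results.** Tripathy and Barma [TB] predicted that $w>0$; see also [K]. Sly [Sl] proved that $w\ge v/2$ for every law. In his notation, $v=\mu r$.

Bahadoran and Bodineau [BB] studied the *dilute* laws $(1-\varepsilon)\delta_1+\varepsilon Q$, where $Q$ is supported in $[r,1]$ and has essential infimum $r<1$. Let $j_N$ be the stationary current of the open system with bonds $0,\dots,N$, where bond $0$ injects particles and bond $N$ removes them. They introduced the following assumption.

> **(H)** There are $b\in(0,2)$ and $a,c,\beta>0$ such that $\mathbb P(j_N\le r/4+aN^{-b/2})\le cN^{-\beta}$ for all $N$ and all small $\varepsilon$.

Under (H), they proved that $w\to\sqrt{1-r}$ and $f\to\min\{\rho(1-\rho),r/4\}$ as $\varepsilon\to0$. They verified (H) when $Q([r,r+u))=O(u^\kappa)$ for some $\kappa>1$, and conjectured that it always holds. The Bernoulli case $Q=\delta_r$ was left open.

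**New results.** From now on, $c,C>0$ denote absolute constants that may change from line to line.

**Theorem 1 (width).** For every law,
$$\frac v2+c\,\frac{\sqrt v}{\Lambda^{38}}\le w\le\sqrt v. \tag{1}$$
If $V_0\le\Delta\le1$ almost surely, then also
$$w\ge\sqrt v\,\bigl(1-C\Delta^{1/4}\Lambda^{19}\bigr). \tag{2}$$

Thus Sly's bound is strictly improved for every law, and $w=v^{1/2+o(1)}$ uniformly as $v\to0$. For weak disorder $\alpha=r(1+\varepsilon\xi)$, with $\xi$ bounded, nonconstant and of essential infimum $0$, we get $w\sim\sqrt{\varepsilon\,\mathbb E\xi}$. The upper bound in (1) is just Jensen's inequality; the lower bounds are the new content. We have not optimized the logarithmic factors, and we do not decide whether one is necessary in (1).

**Theorem 2 (corner).** For every law, $f$ is not differentiable at $\rho_c$. More precisely,
$$f'(\rho_c-)\ge c\,r\sqrt v\,\Lambda^{-60}.$$
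If $v\le1/4$, then also $f'(\rho_c-)\le2r\sqrt v$.

**Theorem 3 (dilute limit).** For the dilute laws with arbitrary $Q$, and $\varepsilon\le\varepsilon_0(r)$,
$$\sqrt{1-r}-C\varepsilon^{1/5}\le w\le\sqrt{1-r}.$$
Moreover, $f\to\min\{\rho(1-\rho),r/4\}$ uniformly as $\varepsilon\to0$.

**Theorem 4 (finite systems).** If $v\ge v_0>0$ and $N\ge N_0(v_0)$, then
$$\mathbb P\Bigl(j_N\ge\frac r4+\frac{c\,rv_0}{\log N}\Bigr)\ge1-\frac1N .$$
In particular, (H) holds for every $Q$. If $\mathbb P(\alpha(0)=r)>0$, the order is sharp: for a constant $C'$ depending on the law, $\mathbb P(j_N\le r/4+C'/\log N)\to1$.

**Method.** In the last passage representation, we switch on the disorder one time slab at a time, as in Lindeberg's method, keeping a stationary homogeneous model in the future. We show that the geodesic then has few cheap detours, whatever the disordered past. It therefore pays almost the full average cost of the disorder. A doubling argument transfers this estimate to infinite volume and also produces the corner.

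The use of the negative Tracy–Widom mean and of conditioning on a geodesic comes from work on the slow bond problem [BSS]. Local times and near-geodesics are central in [SSZ], and a different two-scale recursion appears in [BB].

## 2. Last passage percolation

Put i.i.d. mean-one exponential variables $\omega_{x,s}$ on $\{(x,s)\in\mathbb Z^2:x+s\text{ even}\}$. We call $x$ the column and $s$ the time. All points are understood to have the correct parity.

A path $\pi=(\pi_s)_{a\le s\le b}$ has steps $\pm1$. Its homogeneous and disordered weights are
$$\omega(\pi)=\sum_{s=a}^{b-1}\omega_{\pi_s,s},\qquad W(\pi)=\sum_{s=a}^{b-1}(1-V_{\pi_s})\,\omega_{\pi_s,s}.$$
Let $T^0(x,t)$ and $T(x,t)$ be their maxima over paths from $(0,0)$ to $(x,t)$. A *geodesic* is the a.s. unique maximizer of $\omega$ between two points.

We write $\mathbf P,\mathbf E$ for probability and expectation given $V$, and $\mathbb P,\mathbb E$ for the joint law. Set $M(x,t)=\mathbf E\,T(x,t)$.

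The homogeneous limit shape is $\psi_0(x,t)=t+\sqrt{t^2-x^2}$. By superadditivity,
$$M(x,t)\le\mathbf E\,T^0(x,t)\le\psi_0(x,t)\le2t-\frac{x^2}{2t}. \tag{3}$$

We use four known facts.

* **(F1)** For $|x|\le t/2$, $\ \mathbf P(|T^0(x,t)-\psi_0(x,t)|>zt^{1/3})\le Ce^{-cz}$. See [J] and [LR, Theorem 2], or [SSZ, Theorem 2.1].
* **(F2)** For large even $t$, $\ \mathbf E\,T^0(0,t)\le2t-ct^{1/3}$. This follows from (F1) and the GUE Tracy–Widom limit [J], whose mean is negative.
* **(F3)** The geodesic from $(0,0)$ to $(0,t)$ visits column $0$ more than $zt^{1/3}$ times with probability at most $Ce^{-cz}$. See [GZ, Lemma 2.18] or [SSZ, (3.1)].
* **(F4)** For every $V\in[0,1]^{\mathbb Z}$, $\ \mathbf P(|T(x,t)-M(x,t)|>z\sqrt t)\le Ce^{-cz}$. Indeed, $T(x,t)$ is $\sqrt t$-Lipschitz in $\omega$, and the product exponential measure satisfies a Poincaré inequality [L].

We also use Sly's coupling [Sl]. Adding an independent $\mathrm{Bernoulli}(V_x)\cdot\mathrm{Exp}(1)$ variable to $(1-V_x)\omega_{x,s}$ gives an $\mathrm{Exp}(1)$ variable. By conditional Jensen, for any finite family of paths on $[0,t]$,
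$$\mathbf E\max_\pi W(\pi)\le\mathbf E\max_\pi\Bigl[\omega(\pi)-\sum_{s<t}V_{\pi_s}\Bigr]. \tag{4}$$

### The flux

By [Se] (see also [BB, Section 3]), $T$ has a deterministic limit shape $\psi$, with convergence a.s. and in $L^1$. The shape is concave, 1-homogeneous and even in $x$, and
$$f(\rho)=\inf\{y+\rho x:\ y\ge0,\ x+y\ge0,\ \psi(x,x+2y)>r\}.$$
For unbounded rates, the shape exists by truncation, and we take $f$ to be given by this formula, as in [Sl].

By homogeneity, $f(\rho)\ge r/(2\lambda)$ if and only if $\psi(x,t)\le\lambda(t-(1-2\rho)x)$ for all $|x|\le t$. For $\lambda\ge2$, define
$$g(\lambda)=\sup_{t\ge1}\,[\psi(1,t)-\lambda t].$$
Then
$$f(\rho)\ge\frac r{2\lambda}\iff g(\lambda)\le-\lambda|1-2\rho|,\qquad\text{and so}\qquad w=-\tfrac12g(2). \tag{5}$$
Exchanging suprema shows that $g(\lambda)\to g(2)$ as $\lambda\downarrow2$.

For $0\le m\le1$ and $\lambda\geq 2$,
$$\sup_{t\ge1}\,[m\psi_0(1,t)-\lambda t]=-\sqrt{\lambda(\lambda-2m)}. \tag{6}$$
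Jensen's inequality in $V$ gives $\psi\ge(1-v)\psi_0$. By (5) and (6), this proves $w\le\sqrt v$.

## 3. Two lemmas

**Lemma 5.** There are $c_0,c_1,\theta>0$ such that the following holds for all large even $u$. Let $X$ be the maximum of $\omega(\pi)$ over paths on $[s,s+u]$ that start and end in two prescribed intervals, each of length at most $c_0u^{2/3}$. Then
$$\mathbf E\exp\bigl(\theta u^{-1/3}(X-2u)\bigr)\le e^{-c_1}.$$

*Proof.* We may assume that such paths exist. Let $\beta=\theta u^{-1/3}$ and $d=c_0u^{2/3}$. Choose an even $b\in[d^{3/2},2d^{3/2}]$ and put $u_*=u+2b$. For small $c_0$ we have $u_*\le2u$.

Fix a point at time $s-b$ with column in the first interval, and a point at time $s+u+b$ with column in the second. Let $T_*$ be the homogeneous passage time between them.

Condition on the weights at times in $[s,s+u)$, and join the two points to the endpoints of the path attaining $X$. By (F1), each connection has conditional mean at least $2b-d^2/b-Cb^{1/3}\ge2b-C\sqrt d$. Conditional Jensen gives
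$$\mathbf Ee^{\beta(X-2u)}\le e^{C\theta\sqrt{c_0}}\;\mathbf Ee^{\beta(T_*-2u_*)}.$$
Now concatenate $T_*$ with an independent reflected copy. For small $\theta$, (F1) and (F2) give
$$\bigl(\mathbf Ee^{\beta(T_*-2u_*)}\bigr)^2\le\mathbf Ee^{\beta(T^0(0,2u_*)-4u_*)}\le1-c\theta+C\theta^2 .$$
Choose first $\theta$ and then $c_0$ small. ∎

Let $n$ be large and $L=\log n$. Call an event *negligible* if its probability is at most $e^{-cL^2}$. A union of polynomially many such events is negligible.

A *Laplace walk* is a process indexed by $2\mathbb Z$ or $2\mathbb Z+1$ whose increments are i.i.d. with density $\frac14e^{-|z|/2}$.

**Lemma 6.** Let $B$ be a Laplace walk, and let $h$ be a deterministic real function on at most $n+1$ of its sites. Let $X$ maximize $h+B$. For even $d\ge2$, put
$$G=(h+B)(X)-\max_{|y-X|\ge d}(h+B)(y).$$
Then $\mathbf P(G\le\eta)\le3L\eta/\sqrt d+e^{-cL^2}$ for every $\eta>0$.

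*Proof.* Let $\phi_x(y)=(1-|y-x|/d)_+$ and $0<z\le\sqrt d/L$. The map $B\mapsto B+z\phi_x$ sends $\{X=x,\ G\le\eta\}$ into $\{X=x,\ z\le G\le z+\eta\}$.

This map shifts $d$ increments $Z_i$ by $b_i=\pm2z/d$. It multiplies their joint density by $e^{-Y}$, where
$$Y=\tfrac12\sum_i\bigl(|Z_i+b_i|-|Z_i|\bigr).$$
The density is symmetric and bounded, so $\mathbf EY\le Cz^2/d\le1/2$. Hoeffding's inequality gives $\mathbf P(Y>1)\le e^{-cd/z^2}\le e^{-cL^2}$. Changing variables and summing over $x$,
$$\mathbf P(z\le G\le z+\eta)\ge e^{-1}\bigl(\mathbf P(G\le\eta)-(n+1)e^{-cL^2}\bigr).$$
Integrate over $z\in(0,\sqrt d/L]$. The integral of the left side is at most $\eta$. ∎

## 4. Homogenization

**Proposition 7.** Let $n$ exceed an absolute constant, and let $L=\log n$. Let the $V_x$ be any i.i.d. variables in $[0,\Delta]$, where $\Delta\le1$, with mean $v\ge1/n$. Outside a negligible set of environments $V$,
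$$M(x,t)\le2t-2v\bigl(1-L^{19}\Delta^{1/3}\bigr)t+4v^{-1/2}\qquad\text{for all }|x|\le t\le n .$$

*Proof.* By (3), we may assume that $L^{19}\Delta^{1/3}<1$. By a union bound, we may fix $t$. Let $\tau$ be the least even integer that is at least $\Delta^{1/2}v^{-3/2}$. Then
$$\tau\ge1/\Delta>L^{57},\qquad\Delta^{1/3}\le v\tau^{2/3}\le2\Delta^{1/3},\qquad v\tau\le2v^{-1/2}. \tag{7}$$

### Step 1. Telescoping

Let $B_t$ be an independent Laplace walk on the sites of time $t$, equal to zero at one fixed site. For $s<t$, define
$$B_s(x)=\omega_{x,s}+\max\{B_{s+1}(x-1),B_{s+1}(x+1)\}.$$
Each $B_s$ is a Laplace walk with mean $2(t-s)$. This is the Burke property [BCS]. To check it, put $Z_x=B_{s+1}(x+1)-B_{s+1}(x-1)$. The differences $B_s(x)-B_{s+1}(x\mp1)=\omega_{x,s}+Z_x^\pm$ are independent exponentials of mean $2$, because the minimum and difference of each pair have the required joint law.

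For $0\le k\le\lfloor t/\tau\rfloor$, let $F_k$ be the maximum, over paths on $[0,t]$ starting at $0$, of
$$\Phi_k(\pi)=\omega(\pi)-\sum_{s<k\tau}V_{\pi_s}\omega_{\pi_s,s}+B_t(\pi_t).$$
Then $\mathbf EF_0=2t$ and $\mathbf EF_{\lfloor t/\tau\rfloor}\ge M(x,t)$ for every $x$. By (7), it suffices to prove that for each $k<\lfloor t/\tau\rfloor$, outside a negligible set of environments,
$$\mathbf E[F_k-F_{k+1}]\ge2v\tau\bigl(1-L^{19}\Delta^{1/3}\bigr). \tag{8}$$

Fix $k$ and put $a=k\tau$. Let $\gamma$ be the a.s. unique maximizer of $\Phi_k$, and define the *regret* $R(\pi)=F_k-\Phi_k(\pi)$. Time intervals below are sets of integers, and $|I|$ denotes cardinality.

For $s\in[a,t]$, the best value of $\Phi_k$ among paths through $(y,s)$ is $h_s(y)+B_s(y)$, where $h_s$ depends only on $V$ and the weights before time $s$. Thus $h_s$ is independent of $B_s$. For every $V$, Lemma 6 gives
$$\mathbf P\bigl(\exists\pi:\ R(\pi)\le\eta,\ |\pi_s-\gamma_s|\ge d\bigr)\le3L\eta/\sqrt d+e^{-cL^2}. \tag{9}$$

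### Step 2. A regularity event

Let $\mathcal R$ be the event that the following hold throughout the cone $\{|x|\le s\le t\}$.

1. All weights satisfy $\omega_{x,s}\le L^2$, and $|B_s(x)-B_s(y)|\le L^2\sqrt{|x-y|}$.
2. Every path of duration $u\ge L^5$ and displacement $z$ has $\omega(\pi)\le2u-z^2/(4u)+L^2u^{1/3}$.
3. Every geodesic of duration $u\ge L^5$ and displacement $0$ has weight at least $2u-L^2u^{1/3}$.
4. During any time interval $J$, every geodesic visits each column at most $L^2|J|^{1/3}$ times.

The complement of $\mathcal R$ is negligible. Item 1 follows from exponential tail bounds. Items 2 and 3 follow from (F1), except when $|z|>u/2$. In that case use (3), (F4) and $L^2\sqrt u\le z^2/(4u)$. For item 4, apply (F3) between the first and last visits to the column.

We claim that on $\mathcal R$, if $u\ge L^5$ is even, $[s,s+u]\subset[a,t]$ and $R(\pi)\le u^{1/3}$, then
$$\omega(\pi|_{[s,s+u]})\ge2u-L^3u^{1/3}. \tag{10}$$

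Let $z=\pi_{s+u}-\pi_s$. Compare $\pi$ with the path that follows $\pi$ until time $s$, takes the geodesic to $(\pi_s,s+u)$, and then continues optimally. Items 1 and 3 give
$$\omega(\pi|_{[s,s+u]})\ge2u-2L^2u^{1/3}-L^2\sqrt{|z|}.$$
Item 2 now implies $z^2/(4u)\le3L^2u^{1/3}+L^2\sqrt{|z|}$. Hence $|z|\le CL^{4/3}u^{2/3}$, and substituting this bound proves (10).

### Step 3. Cheap detours are rare

For an interval $I\subset[a,t]$, let
$$D_I=\min\{R(\pi):\ \pi_s\ne\gamma_s\text{ for all }s\in I\},$$
with $\min\emptyset=\infty$. We claim that for every $V$ and every $\eta>0$,
$$\mathbf P(D_I\le\eta)\le L^8\eta\,|I|^{-1/3}+e^{-cL^2}. \tag{11}$$

If $|I|\le L^6$, use (9) at one time of $I$, with $d=2$.

Suppose that $|I|>L^6$. We may assume that $\eta\le L^{-8}|I|^{1/3}$. Put $K=\lceil L^5\rceil$, let $u'$ be the largest even integer with $Ku'\le|I|-1$, and set $u=Ku'$. Then $u\ge|I|/2$, so $u'\ge L/4$ and $\eta\le u^{1/3}$.

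Let $s_i=\min I+iu'$ for $0\le i\le K$. Let $d$ be the largest even integer that is at most $c_0(u')^{2/3}/2$. By (9), except with probability
$$CKL\eta\,(u')^{-1/3}+e^{-cL^2}\le L^8\eta\,|I|^{-1/3}+e^{-cL^2},$$
every path of regret at most $\eta$ satisfies $|\pi_{s_i}-\gamma_{s_i}|<d$ for all $i$.

For a deterministic path $\zeta$, let $\mathcal E_\zeta$ be the event that some path on $[s_0,s_K]$

* avoids $\zeta$,
* is within distance $d$ of $\zeta$ at every time $s_i$, and
* has homogeneous weight at least $2u-L^3u^{1/3}$.

By (10), it remains to show that $\mathcal E_\gamma$ is negligible.

For fixed $\zeta$, the weight of such a path is at most a sum of $K$ independent variables covered by Lemma 5. Markov's inequality gives
$$\mathbf P(\mathcal E_\zeta)\le\exp\bigl(\theta L^3K^{1/3}-c_1K\bigr)\le e^{-cL^5}.$$
Condition on $B_t$ and on the weights along $\zeta$. The event $\{\gamma=\zeta\}$ is decreasing in the remaining weights. The event $\mathcal E_\zeta$ is increasing in those weights and depends on nothing else. By Harris's inequality,
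$$\mathbf P(\gamma=\zeta,\ \mathcal E_\zeta)\le\mathbf P(\gamma=\zeta)\,\mathbf P(\mathcal E_\zeta).$$
Summing over $\zeta$ proves (11).

Now let $S=[a,a+\tau)$ and $\kappa=L^7\Delta^{1/3}$. Let $U$ be the union of all intervals $I\subset S$ with $D_I\le\kappa|I|^{1/3}$.

If $s$ belongs to such an $I$, then $I$ contains an interval $I'$ with endpoint $s$ such that $|I'|$ is a power of two and $|I'|\ge|I|/4$. This interval satisfies $D_{I'}\le D_I\le2\kappa|I'|^{1/3}$. For each $s$ there are $O(L)$ candidates for $I'$. Since $\Delta\ge1/n$, (11) yields
$$\mathbf E|U|\le CL^{16}\Delta^{1/3}\tau. \tag{12}$$

### Step 4. Averaging the disorder along geodesics

For $A\subset S$, write
$$\omega(\pi;A)=\sum_{s\in A}\omega_{\pi_s,s},\qquad\Pi(\pi;A)=\sum_{s\in A}V_{\pi_s}\omega_{\pi_s,s}.$$
Both $\gamma$ and $U$ depend on $V$ through the earlier slabs. We therefore average over a polynomial family of sets that do not depend on $V$.

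For points $p,q$ of the cone at times $a,a+\tau$ that can be joined by a path, let $\gamma^{p,q}$ be the geodesic between them. Let $U^{p,q}$ be the union of the intervals $I\subset S$ for which some path from $p$ to $q$ avoids $\gamma^{p,q}$ throughout $I$ and has homogeneous weight at least $\omega(\gamma^{p,q})-\kappa|I|^{1/3}$. These objects depend only on $\omega$.

Condition on $(\omega,B_t)\in\mathcal R$. Let $J\subset S$ be an interval, and let $A$ be either $J$ or $J\setminus U^{p,q}$. Grouping terms by column expresses $\Pi(\gamma^{p,q};A)$ as a sum of independent variables in $[0,b]$, where $b=\Delta L^4|J|^{1/3}$. Its mean is $v\,\omega(\gamma^{p,q};A)\le vL^2|J|$.

By Bernstein's inequality and (7), except with negligible probability,
$$\bigl|\Pi(\gamma^{p,q};A)-v\,\omega(\gamma^{p,q};A)\bigr|\le L\sqrt{bvL^2|J|}+L^2b\le2L^6\Delta^{2/3}|J|^{1/3}. \tag{13}$$

Let $\mathcal G$ be the event that $\mathcal R$ holds and that (13) holds for all these choices of $p,q,J,A$. Its complement is negligible under $\mathbb P$. By Markov's inequality, $\mathbf P(\mathcal G^c)\le e^{-cL^2}$ outside a negligible set of environments.

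On $\mathcal G$, (7) and (13) also give, for every interval $J\subset S$,
$$\Pi(\gamma^{p,q};J)\le vL^2|J|+2L^6\Delta^{2/3}|J|^{1/3}\le\kappa|J|^{1/3}. \tag{14}$$

### Step 5. The cost of one slab

Work on $\mathcal G$, and take $p,q$ to be the points of $\gamma$ at times $a,a+\tau$. Between them, $\gamma$ coincides with $\gamma^{p,q}$. Splicing paths into $\gamma$ shows that $U^{p,q}\subset U$.

Let $\pi$ maximize $\Phi_{k+1}$. Equivalently, $\pi$ minimizes $R(\cdot)+\Pi(\cdot\,;S)$, and the minimum equals $F_k-F_{k+1}$.

Let $\tilde I\subset[0,t]$ be a maximal interval on which $\pi\ne\gamma$, and suppose that $I=\tilde I\cap S$ is nonempty. Exchange the two paths on $\tilde I$. That is, let $\pi'$ equal $\pi$ on $\tilde I$ and $\gamma$ elsewhere, and let $\pi''$ equal $\gamma$ on $\tilde I$ and $\pi$ elsewhere. Then $R(\pi')+R(\pi'')=R(\pi)$. The minimality of $\pi$ and (14) give
$$R(\pi')\le\Pi(\pi'';S)-\Pi(\pi;S)\le\Pi(\gamma;I)\le\kappa|I|^{1/3}.$$
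Hence $I\subset U$. If $\tilde I$ contains neither $a$ nor $a+\tau$, then $\pi'$ differs from $\gamma$ only strictly between $p$ and $q$, so in fact $I\subset U^{p,q}$.

The remaining intervals $I$ are initial or final segments of $S$. Removing them from $S$ leaves an interval $J$, possibly empty. Put $A=J\setminus U^{p,q}$. Then $\pi=\gamma$ on $A$, and $S\setminus A\subset U$. By (13), (10) and (7),
$$\begin{aligned}
F_k-F_{k+1}\ge\Pi(\gamma;A)&\ge v\bigl(2\tau-L^3\tau^{1/3}-L^2|U|\bigr)-2L^6\Delta^{2/3}\tau^{1/3}\\
&\ge2v\tau-CL^6\Delta^{1/3}v\tau-vL^2|U| .
\end{aligned}$$
Off $\mathcal G$ we still have $F_k-F_{k+1}\ge0$. Taking expectations and using (12), outside a negligible set of environments,
$$\mathbf E[F_k-F_{k+1}]\ge2v\tau\bigl(1-CL^{18}\Delta^{1/3}\bigr).$$
This proves (8). ∎

## 5. Passage to infinite volume

Return to an arbitrary law of the rates. Let $n_*=\max\{n_0,\lceil v^{-6}\rceil\}$, where $n_0$ is a large absolute constant. Then $\log n_*\le C\Lambda$. For $n\ge n_*$,
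$$\delta_n:=v\,(2\log n)^{-60}\ge2n^{-1/5}.$$
Apply Proposition 7, with $n^2$ in place of $n$, to the variables $(2\log n)^{-60}V_x$, taking $\Delta=(2\log n)^{-60}$. Since $M$ is decreasing in $V$, with probability at least $1-e^{-c\log^2n}$,
$$M(x,t)\le(2-\delta_n)t+\sqrt n\qquad\text{for all }|x|\le t\le n^2. \tag{15}$$

Define
$$\Gamma_n(\lambda)=\max_{n\le t\le n^{5/4}}[M(n,t)-\lambda t],\qquad g_n(\lambda)=\frac1n\,\mathbb E\,\Gamma_n(\lambda).$$
The function $g_n$ is finite, convex and decreasing on all of $\mathbb R$. Its behaviour slightly below $\lambda=2$ will give the corner.

**Proposition 8.** For $n\ge n_*$,
$$0\le g_{2n}(\lambda)-g_n(\lambda)\le Cn^{-1/3}\qquad(\lambda\ge2-n^{-1/5}), \tag{16}$$
$$0\le g(\lambda)-g_n(\lambda)\le Cn^{-1/3}\qquad(\lambda\ge2). \tag{17}$$

*Proof.* Let $M',\Gamma_n'$ be defined in the shifted environment $(V_{x+n})_x$. Concatenating paths, and using $(2n)^{5/4}\ge2n^{5/4}$, gives $\Gamma_{2n}\ge\Gamma_n+\Gamma_n'$. This is the lower bound in (16).

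Suppose that (15) holds and $\lambda\ge2-n^{-1/5}$. For $n^{5/4}<t\le(2n)^{5/4}$,
$$M(2n,t)-\lambda(t-2n)\le-n^{-1/5}t+5n<0\le M(2n,2n).$$
So the maximum defining $\Gamma_{2n}(\lambda)$ is attained at some $t\le n^{5/4}$.

Every path to $(2n,t)$ visits column $n$. Splitting there, and applying (F4) with a union bound over the splitting time, gives
$$M(2n,t)\le\max_{t_1+t_2=t}[M(n,t_1)+M'(n,t_2)]+C\sqrt t\,\log t .$$
Hence $\Gamma_{2n}\le\Gamma_n+\Gamma_n'+Cn^{5/8}\log n$ when (15) holds.

In every environment, $\Gamma_{2n}\le2(2n)^{5/4}-2\lambda n$ and $\Gamma_n,\Gamma_n'\ge-\lambda n$. Thus $\Gamma_{2n}-\Gamma_n-\Gamma_n'\le Cn^{5/4}$ always. Taking expectations proves (16).

Next fix $\lambda>2$. Since $0\le M(n,t)\le2t$, only $t/n\le\lambda/(\lambda-2)$ can matter in $\Gamma_n(\lambda)$. Also $M(n,t)$ is increasing in $t$. The $L^1$ shape theorem, applied on a finite grid of values of $t/n$ with arbitrarily small mesh, therefore gives $g_n(\lambda)\to g(\lambda)$.

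Summing (16) along $n,2n,4n,\dots$ proves (17) for $\lambda>2$. Let $\lambda\downarrow2$ to finish. ∎

**Proposition 9.** There is $0<\sigma\le C\Lambda^{60}v^{-1/2}$ such that
$$g(\lambda)\ge g(2)-\sigma(\lambda-2)\qquad\text{for all }\lambda\ge2 .$$

*Proof.* Put $N_k=2^kn_*$ and $\lambda_k=2-N_k^{-1/5}$, and consider the slopes
$$\sigma_k=\frac{g_{N_k}(\lambda_k)-g_{N_k}(\lambda_{k+1})}{\lambda_{k+1}-\lambda_k}.$$
By convexity and (16),
$$\sigma_{k+1}\le\frac{g_{N_{k+1}}(\lambda_k)-g_{N_{k+1}}(\lambda_{k+1})}{\lambda_{k+1}-\lambda_k}\le\sigma_k+CN_k^{1/5-1/3}.$$
Therefore $\sigma:=\sup_k\sigma_k\le\sigma_0+C$.

Let $\delta=\delta_{n_*}$. By (15) and (3), $g_{n_*}(2-\delta)\le Cn_*^{-1/2}\le C\sqrt v$. By (17) and $g(2)=-2w\ge-2\sqrt v$, we have $g_{n_*}(2)\ge-C\sqrt v$. Since $\lambda_0\ge2-\delta/2$, convexity and monotonicity give
$$\sigma_0\le\frac{g_{n_*}(2-\delta)-g_{n_*}(2)}{\delta/2}\le C\Lambda^{60}v^{-1/2}.$$
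Finally, convexity makes each $g_{N_k}$ $\sigma$-Lipschitz on $[2,\infty)$. By (17), so is $g$. ∎

## 6. Proofs of Theorems 1–3

### Proof of Theorem 1

The upper bound was proved in Section 2.

*Proof of (2).* Take $n=n_*$, $\kappa=\Delta^{1/4}$ and $\beta=(2\log n)^{19}\kappa$. We may assume that $\beta<1$, since otherwise (2) is trivial for large $C$.

Let $\widetilde M$ be the mean passage time in the environment $V/\kappa$, whose entries lie in $[0,\Delta^{3/4}]$ and have mean $v/\kappa$. Since $1-V=(1-\kappa)+\kappa(1-V/\kappa)$, convexity of the maximum gives $M\le(1-\kappa)\psi_0+\kappa\widetilde M$.

Apply (3) to $\psi_0$, and apply Proposition 7 at size $n^2$ to $\widetilde M$. Outside a negligible set of environments, for all $n\le t\le n^2$,
$$M(n,t)-2t\le-(1-\beta)\Bigl(\frac{n^2}{2t}+2vt\Bigr)+4v^{-1/2}\le-2(1-\beta)\sqrt v\,n+4v^{-1/2}.$$
In every environment, $\Gamma_n(2)\le0$. Since $n\ge v^{-6}$, (17) gives
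$$g(2)\le-2(1-\beta)\sqrt v+Cv^2.$$
As $\beta\le C\Lambda^{19}\Delta^{1/4}$ and $v^{3/2}\le\Delta^{1/4}$, (2) follows from (5).

*Proof of the lower bound in (1).* Replacing $V$ by $\epsilon V$, with $0<\epsilon\le1$, increases $\psi$ and so decreases $w$. Take $\epsilon=c_2\Lambda^{-76}$. Then
$$\epsilon^{1/4}\log^{19}\!\frac e{\epsilon v}\le Cc_2^{1/4}\log^{19}\!\frac e{c_2}.$$
For a small absolute constant $c_2$, applying (2) to $\epsilon V$ with $\Delta=\epsilon$ yields
$$w\ge\tfrac12\sqrt{\epsilon v}=c\sqrt v\,\Lambda^{-38}.$$
After halving $c$, this implies (1) whenever $v$ is below a small absolute constant $v_1$.

Now suppose that $v\ge v_1$, so that $\sigma\le C$ in Proposition 9. For $\lambda>2$ and $t>\sigma+1$,
$$\psi(1,t)-\lambda t\le g(2)-(\sigma+1)(\lambda-2)\le g(\lambda)-(\lambda-2).$$
The supremum defining $g(\lambda)$ can therefore be restricted to $t\le\sigma+1$.

A path from column $0$ to column $n$ visits every intermediate column. So (4) gives $\psi(1,t)\le\psi_0(1,t)-v\le2t-1/(2t)-v$. Hence $g(\lambda)\le-v-1/(2\sigma+2)$. Letting $\lambda\downarrow2$ gives $w\ge v/2+c$, which completes the proof of (1). ∎

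### Proof of Theorem 2

Since $w\le\sqrt v<1$, we have $\rho_c>0$. Since $\psi\le\psi_0$, we have $f(\rho)\ge r\rho(1-\rho)$.

For $0<\rho<\rho_c$, put $\lambda=r/(2f(\rho))>2$. By (5) and Proposition 9,
$$2(1-2\rho)\le-g(\lambda)\le2(1-2\rho_c)+\sigma(\lambda-2).$$
Rearranging,
$$\frac{r/4-f(\rho)}{\rho_c-\rho}\ge\frac{2f(\rho)}\sigma .$$
Letting $\rho\uparrow\rho_c$ gives $f'(\rho_c-)\ge r/(2\sigma)\ge cr\sqrt v\,\Lambda^{-60}$. The right derivative at $\rho_c$ is $0$.

If $v\le1/4$, take $\rho=1/2-w\ge0$. Then $f(\rho)\ge r/4-rw^2$ and $\rho_c-\rho=w/2$. Concavity gives $f'(\rho_c-)\le2rw\le2r\sqrt v$. ∎

### Proof of Theorem 3

Here $(1-\varepsilon)(1-r)\le v\le1-r$, so $w\le\sqrt{1-r}$.

Take $n=\lceil\varepsilon^{-3/5}\rceil$, which is at least $n_*$ when $\varepsilon\le\varepsilon_0(r)$. With probability at least $1-3\varepsilon n^{5/4}$, all rates in $[-n^{5/4},n^{5/4}]$ equal $1$. On this event, $M(n,t)\le r\psi_0(n,t)$ for $t\le n^{5/4}$. In every environment, $\Gamma_n(\lambda)\le0$ for $\lambda\ge2$. By (6) and (17),
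$$g(\lambda)\le-(1-C\varepsilon^{1/4})\sqrt{\lambda(\lambda-2r)}+C\varepsilon^{1/5}\qquad(\lambda\ge2).$$
Taking $\lambda=2$ proves the lower bound on $w$.

If $0<j<\min\{\rho(1-\rho),r/4\}$, take $\lambda=r/(2j)$. Then
$$\sqrt{\lambda(\lambda-2r)}=\lambda\sqrt{1-4j}>\lambda|1-2\rho|,$$
so (5) gives $f(\rho)\ge j$ for small $\varepsilon$.

Conversely, $\psi\ge r\psi_0$ gives $f(\rho)\le\rho(1-\rho)$, and always $f\le r/4$. This proves pointwise convergence. It is uniform because the functions are symmetric and monotone on $[0,1/2]$, and the limit is continuous. ∎

## 7. Proof of Theorem 4

Start the open system empty. The time $D(x,i)$ of the $(i+1)$-st jump across bond $x$ equals $\max\{D(x-1,i),D(x+1,i-1)\}$ plus an independent exponential variable of rate $\alpha(x)$. Terms with indices out of range are read as $0$. Consequently,
$$\frac r{2j_N}=\lim_{t\to\infty}\frac1t\,\mathbf E\max_\pi W(\pi), \tag{18}$$
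where $t$ is even and the maximum is over paths from $(0,0)$ to $(0,t)$ that stay in $[0,N]$.

Let $\ell=\lceil24v_0^{-1}\log N\rceil$. By Chernoff's bound, with probability at least $1-1/N$, the sum of $V_x$ over every $\ell$ consecutive columns of $[0,N]$ is at least $v_0\ell/2$. Fix such an environment. Let $u$ be the least positive even integer with $c_0u^{2/3}\ge2\ell$, and put $\beta=\theta u^{-1/3}$.

To a path of duration $ku$, associate points $x_0=0,x_1,\dots,x_k$ by
$$x_i=\begin{cases}x_{i-1}&\text{if }|\pi_{iu}-x_{i-1}|<\ell,\\ \pi_{iu}&\text{otherwise.}\end{cases}$$
Then $|\pi_{iu}-x_i|<\ell$ and $|x_i-x_{i-1}|\le u+\ell$. Each change of $x_i$ requires the path to have visited $\ell$ consecutive columns since the previous change, or since time $0$. Thus
$$\sum_{s<ku}V_{\pi_s}\ge\frac{v_0\ell}2\,\#\{i:x_i\ne x_{i-1}\}.$$

Let $Z$ be the maximum of $\omega(\pi)-\sum_{s<ku}V_{\pi_s}$ over the paths in (18) with $t=ku$. Sum over the sequences $(x_i)$, and apply Lemma 5 in each of the $k$ independent time blocks. This gives
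$$\mathbf Ee^{\beta(Z-2ku)}\le\Bigl[e^{-c_1}\bigl(1+2(u+\ell)e^{-\beta v_0\ell/2}\bigr)\Bigr]^k\le e^{-c_1k/2}.$$
The last inequality holds for $N\ge N_0(v_0)$, because $u\le C\ell^{3/2}$ and $\beta\ell\ge c\sqrt\ell$.

Jensen's inequality gives $\mathbf EZ\le ku(2-c/\ell)$. By (4) and (18), $r/(2j_N)\le2-c/\ell$, which is the claimed lower bound.

For the dilute laws with $\varepsilon\le1/2$, take $v_0=(1-r)/2$. Then (H) follows with both exponents equal to $1$, since the values $N<N_0$ are absorbed into its constant.

Finally, suppose that $\mathbb P(\alpha(0)=r)>0$. With probability tending to one, $[0,N]$ contains $m\ge c'\log N$ consecutive bonds of rate $r$, where $c'>0$ depends on the law. Consider the paths in (18) that stay in these columns apart from their initial and final segments. They show that $j_N$ is at most the current of the homogeneous open system with $m$ bonds. By [DEHP], that current is
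$$\frac{r(m+1)}{2(2m-1)}=\frac r4+\frac{3r}{4(2m-1)} .$$
This proves the upper bound. ∎

## References

[BB] C. Bahadoran and T. Bodineau, Quantitative estimates for the flux of TASEP with dilute site disorder, *Electron. J. Probab.* 23 (2018). arXiv:1602.06718.

[BCS] M. Balázs, E. Cator and T. Seppäläinen, Cube root fluctuations for the corner growth model associated to the exclusion process, *Electron. J. Probab.* 11 (2006).

[BSS] R. Basu, V. Sidoravicius and A. Sly, Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.

[DEHP] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, *J. Phys. A* 26 (1993).

[GZ] S. Ganguly and L. Zhang, Discrete geodesic local time converges under KPZ scaling, arXiv preprint (2022).

[J] K. Johansson, Shape fluctuations and random matrices, *Comm. Math. Phys.* 209 (2000).

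[K] J. Krug, Phase separation in disordered exclusion models, *Braz. J. Phys.* 30 (2000).

[L] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[LR] M. Ledoux and B. Rider, Small deviations for beta ensembles, *Electron. J. Probab.* 15 (2010).

[Se] T. Seppäläinen, Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process, *Ann. Probab.* 27 (1999).

[Sl] A. Sly, Note on the flux for TASEP with general disorder. arXiv:1609.06589.

[SSZ] S. Sarkar, A. Sly and L. Zhang, Infinite order phase transition in the slow bond TASEP. arXiv:2109.04563.

[TB] G. Tripathy and M. Barma, Driven lattice gases with quenched disorder: exact results and different macroscopic regimes, *Phys. Rev. E* 58 (1998).
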